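\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\conv}{conv}

\title[Closed geodesics of generic sub-Riemannian structures]
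{Closed geodesics of generic sub-Riemannian structures of arbitrary rank and step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lyusternik--Fet theorem for generic sub-Riemannian structures of any rank and step. On every closed manifold, an open and dense set of the structures for which $\cD+[\cD,\cD]$ has maximal rank has a strictly normal periodic orbit. Generically there are infinitely many such orbits if the manifold is simply connected and its rational cohomology needs two generators. The same holds, with no assumption on $\cD+[\cD,\cD]$, if the fundamental group is nontrivial and residually finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bumpy metric theorem is usually a first step towards finding and counting closed geodesics. Every closed Riemannian manifold has a closed geodesic, by the theorem of Lyusternik and Fet \cite{LF51}. There are infinitely many if the manifold is simply connected and its free loop space has unbounded Betti numbers \cite{GM69,VS76}. For generic metrics there are infinitely many if the fundamental group is finite \cite{Rad94} or the first Betti number is positive \cite{CM24}. Recent preprints remove the genericity assumption when the fundamental group is finite \cite{OAI26,Pre26a,Pre26b}.

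In sub-Riemannian geometry, Aslani and Zhang \cite{AZ24} proved a bumpy metric theorem for the strictly normal periodic orbits of co-rank $1$ distributions. Their theorem does not say whether such orbits exist, and little is known about this. Lerario and Mondino \cite{LM15} found a shortest loop in each nontrivial free homotopy class, but this loop may be singular. They also proved the Lyusternik--Fet theorem for contact distributions. For paths with fixed endpoints, Agrachev, Boarotto and Lerario \cite{ABL16} developed a min-max theory for generic structures of rank at least $3$.

Two things obstruct Morse theory for loops in higher step. The first is the presence of singular curves. In rank $2$ they can be length minimizing even for generic structures, and they need not be rare, since the Sard conjecture is false \cite{LRT26,WZ26}. The second is \emph{collapse}. Constant loops are singular for every distribution, so a min-max sequence may wind up tightly and converge uniformly to a point while its length stays large. This paper deals with both, for generic structures and with no bound on the step.

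We now give the definitions and state the results. Let $M$ be a closed connected manifold of dimension $n$, and fix $2\le m<n$.

\begin{definition}
A \emph{structure} is a bracket generating distribution $\cD$ of rank $m$ with a metric $g$ on it. We identify it with its Hamiltonian $H(q,p)=\frac12\big|p|_{\cD_q}\big|_g^2$. The set of structures, with the $C^\infty$ topology, is a Baire space $\cS$. A \emph{periodic orbit} is a closed orbit of $H$ on $\{H=\frac12\}$. It is \emph{prime} if it is not an iterate.
\end{definition}

In a local orthonormal frame $X_1,\dots,X_m$, a horizontal curve satisfies $\dot\gamma=\sum u_iX_i(\gamma)$. It is \emph{singular} if it has an \emph{abnormal lift}, that is, a nonzero solution of
\begin{equation}\label{eq:adjoint}
\dot\lambda=-\lambda\sum_i u_i\,DX_i(\gamma),\qquad \lambda\in\cD^\perp .
\end{equation}
As in \cite{AZ24}, an orbit is \emph{strictly normal} if its projection is not singular. The projection of a periodic orbit is a smooth closed curve which locally minimizes length.

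The rank of $\cD^2=\cD+[\cD,\cD]$ is at most $\min\{n,m(m+1)/2\}$. Let $\cS^{\max}\subset\cS$ be the open set of structures for which equality holds at every point. It contains all structures of step two, all structures with maximal growth vector, and all structures of rank $2$ for which $\cD^2$ has rank $3$. Their step can be arbitrarily large. We write $\Lambda M$ for the free loop space.

\begin{thmx}[Existence]\label{thm:A}
On every closed manifold, an open and dense subset of $\cS^{\max}$ has a strictly normal periodic orbit. Moreover, for each nontrivial free homotopy class, an open and dense subset of $\cS$ has a strictly normal periodic orbit in that class.
\end{thmx}

\begin{thmx}[Multiplicity]\label{thm:B}
There are infinitely many strictly normal periodic orbits, with pairwise distinct projections, in the following cases.
\begin{enumerate}[$(a)$]
\item For a residual subset of $\cS^{\max}$, if $M$ is simply connected and the Betti numbers of $\Lambda M$ over some field are unbounded.
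\item For a residual subset of $\cS$, if $\pi_1(M)$ has torsion, or is infinite cyclic, or is not covered by the conjugates of finitely many cyclic subgroups.
\end{enumerate}
\end{thmx}

\begin{remark}
By \cite{VS76}, case $(a)$ applies whenever the algebra $H^*(M;\mathbb Q)$ needs at least two generators. Case $(b)$ applies to every nontrivial residually finite group. Indeed, an infinite residually finite group covered by the conjugates of finitely many cyclic subgroups is cyclic or dihedral \cite{BCEL25}.
\end{remark}

The distribution has to be perturbed only in rank $2$. In higher rank the results hold for conformal changes of the metric, which by the Maupertuis principle is genericity in the sense of Ma\~n\'e.

\begin{thmx}[Fixed distribution]\label{thm:C}
Let $m\ge3$. There is an open and dense set $\cO\subset\cS$ such that Theorems \ref{thm:A} and \ref{thm:B} remain true when $\cS$ is replaced by the intersection of $\cO$ with any conformal class $\{e^\varphi H:\varphi\in C^\infty(M)\}$.
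\end{thmx}

The simply connected case rests on a weak Morse inequality in high degrees. Let $\cO$ be the open and dense set described in Section \ref{sec:generic}. We call a nonempty open set $\cU\subset\cO$ \emph{rigid of order $r$} if every $H\in\cU$ has exactly $r$ prime periodic orbits and all of them are hyperbolic. The value $r=0$ is allowed.

\begin{thmx}[Morse inequality in high degrees]\label{thm:D}
Let $M$ be simply connected, and let $\cU\subset\cS^{\max}$ be rigid of order $r$. For every field $\mathbb F$ there is $C_*$ such that $\dim H_k(\Lambda M;\mathbb F)\le C_*r$ for all large $k$.
\end{thmx}

\subsection*{Discussion and questions}

Our results are generic, and they fall short of a full Lyusternik--Fet theorem. We do not know the answer to the following question, even for a generic metric on a given distribution.

\begin{question}
Does every closed sub-Riemannian manifold have a periodic orbit?
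\end{question}

For simply connected manifolds two more gaps remain. The rank of $\cD^2$ is used to exclude collapse. And when the rational cohomology has one generator, as for spheres, we obtain only one orbit. By Proposition \ref{prop:reduction}, generic infinitude could then fail only on an open set of structures with finitely many prime orbits, all hyperbolic.

\begin{question}
Do Theorems \ref{thm:A} and \ref{thm:B}$(a)$ hold on all of $\cS$? Does Theorem \ref{thm:B} hold for spheres?
\end{question}

\subsection*{Outline of the proof}

\begin{itemize}
\item In Section \ref{sec:compact} we approximate the structure by Riemannian metrics, and prove that critical points of bounded index have bounded momentum unless they collapse. In rank $2$ the distribution is allowed to move in one direction, at a quadratic cost. The direction is chosen so that the Legendre condition excludes singular limits. Penalizing a parameter to bound a multiplier is a device we take from \cite{RT05}.
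\item In Section \ref{sec:main} we reduce the problem to rigid sets, and prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} assuming Theorem \ref{thm:D}.
\item In Section \ref{sec:collapse} we prove Theorem \ref{thm:D}. We add a term to the action which vanishes on collapsed loops, and show that it raises every min-max value of high degree by a definite amount. These values must therefore be carried by periodic orbits.
\end{itemize}

\section{Compactness for a penalized action}\label{sec:compact}

The plan of the section is as follows.
\begin{itemize}
\item In Section \ref{sec:generic} we recall two results on singular curves.
\item In Section \ref{sec:action} we define the action and state the compactness theorem.
\item In Section \ref{sec:proof-compact} we prove it.
\end{itemize}

\subsection{Singular curves of generic structures}\label{sec:generic}

Chitour, Jean and Tr\'elat \cite[Section 2]{CJT06} prove that, for an open and dense set of structures, every nonconstant singular curve is strictly abnormal, of corank one and of minimal order. We denote this set by $\cO$. The structures in $\cO$ have the following properties.
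\begin{enumerate}[(G1)]
\item No nonconstant singular curve is the projection of an orbit segment of $H$.
\item If $m\ge3$, no nonconstant curve has an abnormal lift that annihilates $\cD^2$.
\item Let $m=2$, let $\lambda$ be an abnormal lift that annihilates $\cD^2$, and put $h_{i12}=\langle\lambda,[X_i,[X_1,X_2]]\rangle$. Then $(h_{112},h_{212})\neq0$ at almost every time where $u\ne0$.
\end{enumerate}
Property (G2) is \cite[Corollary 2.5]{CJT06}. Property (G3) is the meaning of minimal order in rank $2$, applied to the arclength parametrization.

By (G1), all periodic orbits of $H\in\cO$ are strictly normal. Two of them with the same projected image share an arc. After a time reversal, their difference on this arc solves \eqref{eq:adjoint}, so it vanishes. Hence infinitely many prime orbits have infinitely many distinct projections.

We also use the second order conditions of Agrachev and Sarychev; see \cite[Theorem 12.13]{ABB20} or \cite[Chapter 20]{AS04}. Write $X_v=\sum v_iX_i$ for $v\in\R^m$.

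\begin{lemma}\label{lem:goh}
Let $\lambda$ be an abnormal lift on $[\tau_0,\tau_1]$ with control $u$, and let $\End$ be the end-point map. Suppose that $-\lambda(\tau_1)\,d^2_u\End$ has finite index on $\ker d_u\End$. Then $\lambda$ annihilates $\cD^2$. Moreover, for almost every $\tau$ the quadratic form
\[
v\longmapsto\langle\lambda(\tau),[X_v,[X_v,X_{u(\tau)}]]\rangle
\]
is semidefinite, with a sign that does not depend on the curve or on $\tau$.
\end{lemma}

\subsection{The penalized action}\label{sec:action}

Fix $H\in\cO$. Embed $M$ in a Euclidean space, with norm $|\cdot|$ and convex hull $\conv M$, and put $\Delta=(\diam M)^2$.

We define a bundle map $\cY:\cD\to TM$. If $m\ge3$, let $\cY=0$. If $m=2$, take the local maps given in orthonormal frames by
\begin{equation}\label{eq:Y}
X_j\longmapsto [X_1,[X_1,X_j]]+[X_2,[X_2,X_j]],
\end{equation}
and add them up with a partition of unity. For small $s$, let $H_s$ be the structure on $\cD_s=(I+s\cY)\cD$ with orthonormal frames $X_i^s=X_i+s\cY X_i$. We extend the family to all $s\in\R$ by cutting off the parameter. Only small values of $s$ will matter.

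For $0<\eps\le1$, the Hamiltonian $H_{s,\eps}=H_s+\frac\eps2|p|^2$ is Riemannian. Let $L_{s,\eps}$ be its Lagrangian. It is bounded below by a constant times $|\dot\gamma|^2$. On $\cD_s$ it is bounded above by the sub-Riemannian Lagrangian. For a curve $\gamma$ on $[0,T]$ put
\[
E(\gamma,s)=\int_0^TL_{s,\eps}(\gamma,\dot\gamma)\,d\tau,\qquad
W(\gamma)=\int_0^T|\gamma-\bar\gamma|^2d\tau,\qquad
\bar\gamma=\frac1T\int_0^T\gamma\,d\tau .
\]
Let $\chi:[0,\infty)\to[0,T]$ be smooth, with $0\le\chi'\le\alpha$ and $2\alpha\Delta\le1$. For $\eta>0$ and $t\in[0,1]$ define
\begin{equation}\label{eq:F}
F_t(\gamma,s)=\Big(1+\frac tT\,\chi(W(\gamma))\Big)E(\gamma,s)+\frac{s^2}{\eta},
\end{equation}
where $\gamma$ is an $H^1$ loop of period $T$ and $s\in\R$. The function $\chi$ is needed only in Section \ref{sec:collapse}.

For fixed $\eps$ and $\eta$, this is a smooth family of functions on a Hilbert manifold homotopy equivalent to $\Lambda M$. As for the Riemannian energy, the Palais--Smale condition holds and the Hessians are Fredholm of finite index. The extra terms contribute only compact operators.

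At a critical point, $\gamma$ is critical for $E+aW$, where
\[
a=\frac{t\chi'(W)E}{T+t\chi(W)} .
\]
So $\gamma$ lifts to a $T$-periodic orbit $(\gamma,p)$ of
\begin{equation}\label{eq:ham}
H_{s,\eps}(q,p)-a|q-y|^2,\qquad y=\bar\gamma .
\end{equation}
Its energy is $h=(E-aW)/T$. Since $W\le\Delta T$,
\begin{equation}\label{eq:h}
\frac E{2T}\le h\le\frac ET,\qquad a\le2\alpha h .
\end{equation}
Choose a local orthonormal frame $Z_l$ of $TM$, and put $u_i=\langle p,X_i^s\rangle$ and $w_l=\eps\langle p,Z_l\rangle$. Hamilton's equations read
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot\gamma&=\sum u_iX_i^s+\sum w_lZ_l,\\
\dot p&=-p\Big(\sum u_iDX_i^s+\sum w_lDZ_l\Big)+a\,d_q|q-y|^2 .
\end{aligned}
\end{equation}
The derivative in $s$ gives one more equation:
\begin{equation}\label{eq:s}
\Big(1+\frac tT\chi\Big)\int_0^T\langle p,\cY X_u\rangle\,d\tau=\frac{2s}\eta .
\end{equation}

\begin{theorem}\label{thm:compact}
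Fix $T,\chi,A,k$ and $\delta>0$. For all sufficiently small $\eta$, and all $\eps$ and $t$, every critical point of $F_t$ with
\[
F_t\le A,\qquad \text{index}\le k,\qquad\diam\gamma\ge\delta
\]
satisfies $\max|p|\le1/\eta$. If $\cD^2=TM$, the condition on the diameter is not needed.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:compact}}\label{sec:proof-compact}

Suppose that there are such critical points with $\eta_j\to0$ and $\mu_j:=\max|p_j|>1/\eta_j$.

\emph{Step 1. The limit.} We have $s_j^2\le A\eta_j$, so $s_j\to0$. By \eqref{eq:h}, the function $H_{s_j,\eps_j}$ is uniformly bounded along the orbits. Hence the controls $u_j$ are bounded, and so is $\eps_j\mu_j^2$. In particular $w_j\to0$ uniformly.

By \eqref{eq:ode}, the curves $(\gamma_j,p_j/\mu_j)$ are uniformly Lipschitz. Along a subsequence they converge uniformly to a closed curve $(\gamma,\lambda)$, and $u_j$ converges weakly to a bounded control $u$. Then $\lambda$ is an abnormal lift of $\gamma$. Since $|s_j|/(\eta_j\mu_j)\le|s_j|\to0$, equation \eqref{eq:s} gives
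\begin{equation}\label{eq:pairing}
\int_0^T\langle\lambda,\cY X_u\rangle\,d\tau=0 .
\end{equation}

\emph{Step 2. Finite index.} Fix $s=s_j$. On $\ker dW$, the Hessian of $F_t$ is a positive multiple of that of $E+aW$. So $\gamma_j$ has index at most $k+1$ for $E+aW$.

Let $I=[\tau_0,\tau_1]$ be an interval so short that $\gamma(I)$ lies in a chart with frames $X_i$, $Z_l$. We describe curves on $I$ by controls $(u,w)$, as in the first line of \eqref{eq:ode}. Let $\End_j$ be the end-point map of this system, which is a submersion. The cost $\frac12\int_I(|u|^2+|w|^2/\eps_j)$ is at least the action of the curve on $I$, with equality at $(u_j,w_j)$.

Consider variations $v$ of $u$ alone which lie in $\ker d\End_j$. By the Lagrange multiplier rule, the second variation of the cost plus $aW$, with the endpoints fixed, is
\[
-p_j(\tau_1)\,d^2\End_j(v,v)+O(\|v\|_{L^2}^2),
\]
where the constant does not depend on $j$. This form has index at most $k+1$, because the cost dominates the action.

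The first and second variations of a trajectory solve linear equations whose coefficients are linear in the controls. So, for fixed $v$, the values $d^2\End_j(v,v)$ converge to $d_u^2\End(v,v)$. Suppose that $-\lambda(\tau_1)d^2_u\End$ were negative definite on a space of dimension $k+n+2$. Dividing by $\mu_j$, we would find that the form above is negative definite on the intersection of this space with $\ker d\End_j$, for large $j$. The intersection has dimension at least $k+2$, a contradiction. So Lemma \ref{lem:goh} applies on every such interval.

\emph{Step 3. Conclusion.} The lift $\lambda$ annihilates $\cD^2$. This is absurd if $\cD^2=TM$. Otherwise $\gamma$ is not constant, since $\diam\gamma\ge\delta$, and for $m\ge3$ we contradict (G2).

Let $m=2$. In each frame, the local map \eqref{eq:Y} contributes
\[
u_2h_{112}-u_1h_{212}
\]
to $\langle\lambda,\cY X_u\rangle$. This is the trace of the form in Lemma \ref{lem:goh}, so its sign is fixed. Differentiating $\langle\lambda,[X_1,X_2]\rangle=0$ gives $u_1h_{112}+u_2h_{212}=0$. The trace therefore has absolute value $|u|\,|(h_{112},h_{212})|$. By (G3) this is positive almost everywhere on $\{u\ne0\}$. So the integral in \eqref{eq:pairing} is not zero, a contradiction. \qed

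\section{Local perturbations and proof of the main theorems}\label{sec:main}

\subsection{Reduction to rigid sets}

We call a prime orbit \emph{transversal} if $1$ is not an eigenvalue of its linearized Poincar\'e map on the energy level. Transversal orbits persist under perturbation. So the set $\cG_r\subset\cO$ of structures with at least $r$ transversal prime orbits is open.

The next lemma uses Krein's theory of positive perturbations. It needs much less than the controllability theorem of \cite{AZ24}, and it holds in every co-rank.

\begin{lemma}\label{lem:local}
Let $\theta$ be a prime periodic orbit of $H\in\cO$. There is a function $U$ on $M$ such that $\theta$ is an orbit of $H^\rho=(1+\rho U)H$ for all small $\rho$, and the following hold.
\begin{enumerate}[$(i)$]
\item The orbit $\theta$ is transversal for all small $\rho\neq0$.
\item If $\theta$ is not hyperbolic for $H$, there are arbitrarily small $\rho$ for which $H^\rho$ has another prime periodic orbit, as close to $\theta$ as we like.
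\end{enumerate}
\end{lemma}

\begin{proof}
The image of the projection $\gamma$ is a finite union of compact embedded arcs. So some ball meets it in a single embedded arc. Choose $U\ge0$ supported in this ball and vanishing on the image of $\gamma$, such that the kernel of $d^2U$ is exactly the tangent line along a subarc $J$.

Along $\theta$ we have $dH^\rho=dH$ and $d^2H^\rho=d^2H+\frac\rho2d^2U$. The linearized equation makes sense for complex $\rho$. It preserves $\ker dH$ and has the Hamiltonian vector field $X_H$ as a solution. So it defines a Poincar\'e map $P_\rho$, which is entire in $\rho$. We first prove the following.

\smallskip
$(*)$ \emph{If a complex solution $\xi=(\delta q,\delta p)$ in $\ker dH$ satisfies $d^2U(\delta q,\overline{\delta q})\equiv0$, then it is a multiple of $X_H$.}
\smallskip

Over $J$ we have $\delta q=f\dot\gamma$ for some function $f$, and $\xi$ solves the unperturbed equation. The vector $\zeta=\xi-fX_H$ is vertical, and the $q$-component of the equation reads $H_{pp}\zeta=\dot fH_p$. Pair this with $p$. Since $\langle p,H_{pp}\zeta\rangle=dH(\zeta)=0$ and $\langle p,H_p\rangle=1$, we get $\dot f=0$. Hence $\zeta$ annihilates $\cD$. The $p$-component of the equation is now \eqref{eq:adjoint}. By (G1) we have $\zeta=0$, which proves $(*)$.

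The derivative of $\omega(\xi,\bar\xi)$ is a nonzero constant times $\operatorname{Im}\rho\cdot d^2U(\delta q,\overline{\delta q})$. If $\xi$ represents an eigenvector with eigenvalue of modulus one, then $\omega(\xi,\bar\xi)$ is periodic. So by $(*)$, the map $P_\rho$ has no such eigenvalue when $\rho$ is not real. For each $|z|=1$, the zeros of the entire function $\rho\mapsto\det(P_\rho-z)$ are therefore real and isolated. The case $z=1$ gives $(i)$.

Suppose that $P_0$ has an eigenvalue of modulus one, and approximate it by roots of unity. By Hurwitz's theorem, there is an arbitrarily small real $\rho_*$ such that $P_{\rho_*}^N-I$ is singular for some $N$.

For $\rho$ near $\rho_*$, the fixed points near $\theta$ of the $N$-th return map are the critical points of a local generating function $S_\rho$. The orbit $\theta$ corresponds to the origin. At $\rho_*$, the derivative of $d^2S_\rho(0)$ in $\rho$, restricted to the kernel, is the crossing form of the path $P_\rho^N$ \cite{RS93}. Up to a nonzero factor, this form is $\int d^2U(\delta q,\delta q)$, taken over $N$ periods. It is definite by $(*)$.

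So the origin is a nondegenerate critical point on both sides of $\rho_*$, with different Morse indices. Other critical points therefore bifurcate from it \cite[Chapter 8]{MW89}. This proves $(ii)$.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $\cG_{r_0}$ is not dense in an open set $\mathcal V\subset\cS$, then $\mathcal V$ contains a rigid set of order $r<r_0$.
\end{proposition}

\begin{proof}
Shrink $\mathcal V$ so that it lies in $\cO$ and misses $\cG_{r_0}$. Let $r$ be the largest integer for which $\cU=\mathcal V\cap\cG_r$ is nonempty. If some $H\in\cU$ had $r+1$ prime orbits, Lemma \ref{lem:local}$(i)$ would make the extra one transversal, while the other $r$ persist. This contradicts the choice of $r$. By Lemma \ref{lem:local}$(ii)$, the $r$ orbits are hyperbolic.
\end{proof}

\subsection{Critical points of low index on a rigid set}\label{sec:rigid}

Let $\cU$ be rigid and fix $H\in\cU$. Each prime orbit $\theta$ of $H$ continues to a hyperbolic orbit $\theta_{s,\eps}$ of $H_{s,\eps}$, which depends smoothly on $(s,\eps)$ near $(0,0)$.

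For $\eps>0$ these form a connected family of nondegenerate Riemannian closed geodesics. So they have a common Morse index, which we denote by $\ind\theta$. By Bott's formula for hyperbolic geodesics \cite{Bot56}, the $j$-th iterate is nondegenerate and has index $j\ind\theta$. We call this number the index of $\theta^j$.

Choose $\alpha$ so small that all the structures
\begin{equation}\label{eq:family}
\frac{H_s}{1+\beta|q-y|^2},\qquad |s|\le\alpha,\quad 0\le\beta\le2\alpha,\quad y\in\conv M,
\end{equation}
lie in $\cU$. Their prime orbits form $r$ compact families. So there is $v>0$ with the following property. Take the projection of any periodic orbit of \eqref{eq:family}, and reparametrize it on $[0,T]$ by a time change whose rate varies by a factor of at most $2$. Then $W>vT$.

\begin{proposition}\label{prop:circles}
Fix $T,A,k,\delta$, and suppose that $\chi$ is constant on $[vT,\infty)$. Let $\eta$ be small, and then let $\eps$ be small. For every $t$, the critical points of $F_t$ with $F_t\le A$, index at most $k$ and $\diam\gamma\ge\delta$ satisfy $W>vT$. They lie on finitely many nondegenerate critical circles, at most one for each iterate $\theta^j$. The circle associated with $\theta^j$ has index $j\ind\theta$, and it consists of the time shifts of the projection of $\theta^j_{s,\eps}$ for one value of $s$.
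\end{proposition}

\begin{proof}
Fix $\eta$ as in Theorem \ref{thm:compact}, with $A\eta\le\alpha^2$. Take a sequence of such critical points with $\eps\to0$. Their momenta are bounded. So a subsequence converges smoothly to a nonconstant $T$-periodic orbit of $H_s-a|q-y|^2$.

By \eqref{eq:h} and the Maupertuis principle, the limit is a reparametrized periodic orbit of \eqref{eq:family} with $\beta=a/h$, up to a scaling of $p$. The rate of the time change is proportional to $1+\beta|q-y|^2\in[1,2]$. Hence $W>vT$ in the limit, and also for small $\eps$.

It follows that $a=0$. So $\gamma$ is a closed geodesic of $H_{s,\eps}$, and its lift is close to an iterate $\theta^j_{s,0}$. By nondegeneracy, the lift is $\theta^j_{s,\eps}$. Only finitely many $j$ occur below a given level.

Along the family $\theta^j_{s,\eps}$, the function $F_t$ is the sum of $s^2/\eta$ and a function of $s$ with bounded $C^2$ norm. For small $\eta$ it is strictly convex and has exactly one critical point. This gives one nondegenerate circle, and the variable $s$ adds nothing to its index.
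\end{proof}

\subsection{Proof of the main theorems}

Given a nontrivial free homotopy class $\xi$, we take $T=1$ and $\chi=0$, and restrict $F=E+s^2/\eta$ to the loops in $\xi$. Their diameters are bounded below by some $\delta>0$.

The inclusion of the horizontal $H^1$ loops in $\Lambda M$ is a homotopy equivalence \cite{LM15}. On a compact family of horizontal loops, with $s=0$, the function $F$ is bounded independently of $\eps$ and $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:A} assuming Theorem \ref{thm:D}]
Let $H\in\cO$, and let $\xi$ be nontrivial. The minimum of $F$ is attained, it has index $0$, and its level is bounded by a constant $A$. Apply Theorem \ref{thm:compact} and let $\eps\to0$. We obtain a periodic orbit of $H_s$ in the class $\xi$, where $s^2\le A\eta$ is as small as we like. By Lemma \ref{lem:local}$(i)$, a further small perturbation makes the underlying prime orbit transversal, and then it persists. This proves the second assertion, and also the first one if $M$ is not simply connected.

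Let $M$ be simply connected. Then $H_k(\Lambda M;\mathbb Q)\neq0$ for infinitely many $k$ \cite{VS76}. By Theorem \ref{thm:D}, there is no rigid set of order $0$ in $\cS^{\max}$. By Proposition \ref{prop:reduction}, the open set $\cG_1$ is dense in $\cS^{\max}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} assuming Theorem \ref{thm:D}]
By Proposition \ref{prop:reduction} and Baire's theorem, it is enough to show that there is no rigid set. In case $(a)$ this follows from Theorem \ref{thm:D}.

In case $(b)$, suppose that $\cU$ is rigid and fix $H\in\cU$. Take a nontrivial class $\xi$, an integer $k\ge1$ and a level $A$. Let $\eta$ and $\eps$ be as in Proposition \ref{prop:circles}. We perturb $F$ slightly, away from the circles of index at most $k$, so that all other critical points below $A$ are nondegenerate \cite{MP75}. These have index greater than $k$. Then $\{F<A\}$ is built from disc bundles over the circles of index at most $k$, and from cells of dimension greater than $k$.

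Note that only finitely many iterates have index in $[1,k]$. We now follow \cite{BTZ81} for torsion and \cite{BH84} for the cyclic group.

\emph{Step 1. Conjugacy classes.} For large $A$ the sublevel is nonempty, so $\xi$ contains an iterate of index $0$. Hence $\pi_1(M)$ is covered by the conjugates of finitely many cyclic subgroups.

\emph{Step 2. Torsion.} Let $\xi$ have finite order $\nu>1$, and let $\theta^j\in\xi$ have index $0$. The iterates $\theta^{j(1+i\nu)}$, $i\ge0$, lie in $\xi$ and have index $0$. Let $P$ be the total number of iterates of index $1$. Choose $P+2$ of these iterates of index $0$, and join them by paths of horizontal loops.

Each of them is joined to its critical circle by a path on which $F$ is bounded. Indeed, we first follow the continuation in $\eps'\in[0,\eps]$, using $L_{0,\eps}\le L_{0,\eps'}$, and then the continuation in $s$. So, for some $A$ independent of $\eps$ and $\eta$, one component of $\{F<A\}$ contains $P+2$ circles of index $0$. Connecting them takes at least $P+1$ circles of index $1$, a contradiction.

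\emph{Step 3. The cyclic group.} Let $\pi_1(M)=\Z$, with generator $z$. Since $M$ is not homotopy equivalent to a circle, there is a smallest $k\ge2$ with $\pi_k(M)\ne0$. This group is a finitely generated $\Z[z^{\pm1}]$-module, so it has a simple quotient. Such a quotient is finite, so $z$ acts on it with some finite order $\nu$.

Let $l$ be a positive multiple of $\nu$, so large that the class $\xi=z^l$ contains no iterate of index in $[1,k]$. The map $1-z^l$ is not surjective on $\pi_k(M)$. By the exact sequence of the evaluation fibration, its cokernel embeds in $\pi_{k-1}$ of the component $\xi$ of $\Lambda M$. We obtain a nontrivial $(k-1)$-sphere of loops whose evaluation at time $0$ is trivial in $M$.

Represent this sphere by horizontal loops, and choose $A$ above their energies. Each component of $\{F<A\}$ is one circle with cells of dimension greater than $k$ attached. So the sphere can be deformed into a critical circle. The evaluation map of this circle is injective on $\pi_1$. Hence the sphere is trivial, a contradiction.
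\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $m\ge3$ we have $H_s=H$. The only perturbations used above and in Section \ref{sec:collapse} are those of Lemma \ref{lem:local} and of \eqref{eq:family}, and these are conformal. So all the proofs apply when open sets are taken within a conformal class.
\end{proof}

\section{The problem of collapsing loops}\label{sec:collapse}

In this section we prove Theorem \ref{thm:D}.
\begin{itemize}
\item In Section \ref{sec:escape} we show that an orbit starting with bounded momentum cannot stay close to a point for long.
\item In Section \ref{sec:spectral} we describe how min-max values depend on $t$.
\item In Section \ref{sec:broken} we open the loops at one place, which bounds the momentum there and changes the min-max values by a bounded amount.
\item In Section \ref{sec:end} we combine these facts.
\end{itemize}

\subsection{Orbits cannot stay close to a point}\label{sec:escape}

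\begin{proposition}\label{prop:escape}
Suppose that $\cD^2$ has rank $m(m+1)/2$ everywhere. Given positive constants $B,R,a_1,h_0,h_1$, there is $T_0$ with the following property. Let $(\gamma,p)$ be an orbit of $H-a|q-y|^2$ on $[0,T]$, with $0\le a\le a_1$, $y\in\conv M$ and energy in $[h_0,h_1]$. If
\[
|p(0)|\le R\qquad\text{and}\qquad\int_0^T|\gamma-y|^2\,d\tau\le B,
\]
then $T\le T_0$.
\end{proposition}

\begin{proof}
The constants $c,C$ below do not depend on $T$. The speed of $\gamma$ lies in $[c,C]$.

\emph{Step 1. A gauge transformation.} Work in a chart centred at a point $x_0$. Let $\cA$ be a matrix-valued one-form with $\cA(X_i)=DX_i$. By \eqref{eq:ode},
\[
\dot p=-p\,\cA(\dot\gamma)+f,\qquad |f|\le C|\gamma-y| .
\]
Let $\vartheta^1,\dots,\vartheta^{n-m}$ be one-forms spanning $\cD^\perp$. Adding $\sum K_l\vartheta^l$ to $\cA$, where the $K_l$ are matrix-valued functions, does not affect this equation.

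We use this freedom to make the curvature $d\cA-\cA\wedge\cA$ vanish at $x_0$. On $\Lambda^2\cD$ the curvature changes by $\sum K_l\,d\vartheta^l$. The hypothesis on $\cD^2$ says that the forms $d\vartheta^l|_\cD$ span $\Lambda^2\cD^*$. So we can choose $K_l(x_0)$ to cancel the curvature on $\Lambda^2\cD_{x_0}$. What remains at $x_0$ has the form $\sum\beta_l\wedge\vartheta^l$, and we cancel it by choosing $dK_l(x_0)$.

Now let $\Gamma(q)$ be the solution of $d\Gamma=\cA\Gamma$ along the rays from $x_0$, with $\Gamma(x_0)=I$. The curvature is $O(|q-x_0|)$, so $d\Gamma-\cA\Gamma=O(|q-x_0|^2)$. Therefore, as long as $\gamma$ stays within a distance $2\rho$ of $x_0$,
\begin{equation}\label{eq:gauge}
\Big|\frac d{d\tau}(p\Gamma)\Big|\le C|\gamma-x_0|^2\,|p\Gamma|+C|\gamma-y| .
\end{equation}
By compactness, $\rho>0$ and $C$ can be chosen independently of $x_0$.

\emph{Step 2. Growth of the momentum.} Let $x_0$ be a point of $M$ nearest to $y$, so that $|\gamma-x_0|\le2|\gamma-y|$. Call an interval $[i,i+1]\subset[0,T]$ with $i\in\Z$ \emph{bad} if $|\gamma-y|\ge\rho$ somewhere on it. Since the speed is bounded, each bad interval contributes at least $c$ to $\int|\gamma-y|^2$. So the number of bad intervals is bounded.

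On a bad interval, $1+|p|$ grows by at most a bounded factor. Between bad intervals we use \eqref{eq:gauge}, Gronwall's inequality and the bounds
\[
\int_0^T|\gamma-x_0|^2\le4B,\qquad\int_0^\tau|\gamma-y|\le\sqrt{B\tau}.
\]
We obtain $|p(\tau)|\le C\sqrt{1+\tau}$ for $0\le\tau\le T-1$.

\emph{Step 3. Conclusion.} By \eqref{eq:ode}, $|\ddot\gamma|\le C(1+|p|)$. Let $[i,i+1]\subset[0,T-1]$, and divide it into equal pieces of length comparable to $(i+1)^{-1/2}$. We take them so short that, on each piece, the component of $\dot\gamma$ in some fixed direction is at least $c$. The mean of $|\gamma-y|^2$ on each piece is then at least $c/(i+1)$. Summing over $i$, we find
\[
B\ge c\sum_{0\le i\le T-2}\frac1{i+1}.
\]
This bounds $T$.
\end{proof}

\subsection{Min-max values}\label{sec:spectral}

From now on $M$ is simply connected, $\cU\subset\cS^{\max}$ is rigid of order $r$, and $H\in\cU$. The constants $\alpha$ and $v$ are those of Section \ref{sec:rigid}. We fix a large degree $k$, write $b_k=\dim H_k(\Lambda M;\mathbb F)<\infty$, and take
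\[
T=k .
\]
For a function $\Phi$ on a space $\mathcal X\simeq\Lambda M$, and $1\le j\le b_k$, let
\[
\sigma_j(\Phi)=\inf\big\{A:\ H_k(\{\Phi<A\})\to H_k(\mathcal X)\text{ has rank at least }j\big\}.
\]

\begin{lemma}\label{lem:window}
There are $c,C>0$ such that $2cT<\sigma_j(F_t)<CT$ for all large $k$. They do not depend on $k,j,t,\eps,\eta$ or $\chi$.
\end{lemma}

\begin{proof}
The loops of Euclidean length less than $\ell$ retract onto a space of broken geodesics of dimension $O(1+\ell)$. So a nontrivial class of degree $k$ needs loops of length at least a constant times $k$. This gives the lower bound.

By Gromov's theorem \cite[Theorem 7.3]{Gro99}, on a simply connected closed manifold all of $H_k(\Lambda M)$ is represented by loops of length $O(k)$. Lemma \ref{lem:replace} turns these into horizontal loops with bounded speed and period $O(k)$. After rescaling to period $T$ they have $E=O(T)$. Since $F_t\le2E$ when $s=0$, the upper bound follows.
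\end{proof}

We keep these constants $c$ and $C$ for the rest of the section. In the next lemma, $\Phi_t$ is either $F_t$ or the function $G_t$ defined in Section \ref{sec:broken}. The parameters $\eps$ and $\eta$ are fixed.

\begin{lemma}\label{lem:slope}
Suppose that all $\sigma_j(\Phi_t)$ lie in $(cT,CT)$. Let $\mathcal K$ be the set of pairs $(t,x)$ such that $x$ is a critical point of $\Phi_t$, of index at most $k$ and with level in $[cT,CT]$.
\begin{enumerate}[$(i)$]
\item If $\partial_t\Phi_t\ge\kappa$ on $\mathcal K$, then $\sigma_j(\Phi_1)-\sigma_j(\Phi_0)\ge\kappa$ for every $j$.
\item Suppose that $\partial_t\Phi_t=0$ on $\mathcal K$, except on finitely many smooth families of nondegenerate critical circles, where $0\le\partial_t\Phi_t\le\kappa$. If at most $P$ of these families have index $k-1$ or $k$, then
\[
\sum_j\big(\sigma_j(\Phi_1)-\sigma_j(\Phi_0)\big)\le P\kappa .
\]
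\end{enumerate}
\end{lemma}

\begin{proof}
In case $(ii)$, first make a small perturbation which splits each circle of index $i$ into two nondegenerate critical points, of indices $i$ and $i+1$. At most $P$ of the new points have index $k$.

In both cases, the critical points with level in $[cT,CT]$ form a compact set, and their Hessians are Fredholm. So we can choose finitely many times such that the values at these times, together with $s$, separate the elements of every kernel. Add a small linear function of these quantities. By Sard's theorem, for a generic choice the perturbed function is Morse in this range of levels for almost every $t$; compare \cite{MP75}.

The perturbed critical points of index $k$ are close to $\mathcal K$. This follows from the Palais--Smale condition and the lower semicontinuity of the index.

For a Morse function, the numbers $\sigma_j$ are the levels of $b_k$ distinct critical points of index $k$. The functions $\sigma_j(\Phi_t)$ are Lipschitz in $t$. So, for almost every $t$, their derivatives are the values of $\partial_t\Phi_t$ at $b_k$ distinct critical points of index $k$. We integrate in $t$, and let the perturbations tend to zero.
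\end{proof}

\subsection{The broken action}\label{sec:broken}

Consider $H^1$ loops of period $T+1$, parametrized on $[-1,T]$. We compute $E$ and $W$ on $[0,T]$ as before, and put $e=\int_{-1}^0|\dot\gamma|^2d\tau$. Define
\[
G_t(\gamma,s)=\Big(1+\frac tT\,\chi(W+e)\Big)(E+e)+\frac{s^2}\eta .
\]
Thus the nonholonomic constraint is dropped on $[-1,0]$. This family also satisfies the Palais--Smale condition and has Fredholm Hessians.

\begin{lemma}\label{lem:compare}
There is a constant $C_1>0$, independent of $k,\eps,\eta$ and $\chi$, such that for large $k$ and small $\eta$,
\[
\sigma_j(G_t)\le\sigma_j(F_t),\qquad \sigma_j(F_0)\le\sigma_j(G_0)+C_1 .
\]
\end{lemma}

\begin{proof}
For the first inequality, extend a loop of period $T$ by a constant on $[-1,0]$.

For the second, let $G_0(\gamma,s)<CT$. Then $E,e\le CT$, and $s$ is small. By Lemma \ref{lem:replace}, we replace $\gamma|_{[-1,0]}$ by a $\cD_s$-horizontal path of bounded speed and of duration $\ell=O(1+\sqrt e\,)$. For large $T$ we have $\ell\le T/2$. Rescale $\gamma|_{[0,T]}$ linearly to an interval of length $T-\ell$. The result is a loop of period $T$, whose action is at most
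\[
\frac{ET}{T-\ell}+O(\ell)\le E+O(1+\sqrt e\,)\le E+e+C_1 .
\]
This operation is continuous and does not change $s$. Both operations induce the identity on $H_k(\Lambda M)$.
\end{proof}

We can now choose $\chi$. Put $b=6C_1/c$ and $B=2+2b/\alpha$. Take a smooth function with
\[
\chi=0\text{ on }[0,1],\qquad\chi=b\text{ on }[B,\infty),\qquad0\le\chi'\le\alpha .
\]
It does not depend on $k$. We take $T=k$ so large that $T\ge b$, $vT>B$ and $cT>C_1$. Then all $\sigma_j(G_t)$ lie in $(cT,CT)$.

\begin{lemma}\label{lem:broken}
Suppose that $\cD^2$ has rank $m(m+1)/2$. Let $k$ be large, and then let $\eps$ and $\eta$ be small. Every critical point of $G_t$ with level in $[cT,CT]$ satisfies $\partial_tG_t\ge bc/3$.
\end{lemma}

\begin{proof}
At such a critical point, $\gamma$ is critical for $E+(1+a)e+aW$, where
\[
a=\frac{t\chi'(W+e)\,(E+e)}{T+t\chi(W+e)}\le\alpha C .
\]
On $[-1,0]$ it is a geodesic of the induced Riemannian metric on $M$, with speed $\sqrt e$. On $[0,T]$ it lifts to an orbit of \eqref{eq:ham}, with energy $h=(E-aW)/T$. The momenta match at time $0$, so
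\begin{equation}\label{eq:p0}
|p(0)|=2(1+a)\sqrt e .
\end{equation}

Fix $T$. By \eqref{eq:p0}, \eqref{eq:ode} and Gronwall's inequality, $p$ is bounded independently of $\eps$ and $\eta$. Equation \eqref{eq:s} holds here too, so $s=O(\eta)$. For small $\eta$ we thus have $s^2/\eta\le cT/3$. Since $G_t\ge cT$ and $\chi\le T$, it follows that
\begin{equation}\label{eq:lower}
E+e\ge cT/3 .
\end{equation}

We claim that $W+e>B$ if $T$ is large and $\eps,\eta$ are small. Otherwise, for arbitrarily large $T$, there is a sequence of such critical points with $\eps,\eta\to0$ and $W+e\le B$. A subsequence converges on $[0,T]$ to an orbit of $H-a|q-y|^2$ with
\[
a\le\alpha C,\qquad |p(0)|\le2(1+\alpha C)\sqrt B,\qquad\int_0^T|\gamma-y|^2\le B .
\]
By \eqref{eq:lower}, its energy lies in $[c/4,C]$ once $T$ is large. None of these bounds depends on $T$, so this contradicts Proposition \ref{prop:escape}.

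Hence $\chi(W+e)=b$. By \eqref{eq:lower}, $\partial_tG_t=b(E+e)/T\ge bc/3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}\label{sec:end}

Let $k\ge2$. Each prime orbit has at most one iterate of index $k$ and at most one of index $k-1$. So at most $2r$ iterates have one of these indices.

\emph{Case 1: $n<m(m+1)/2$.} Then $\cD^2=TM$ and $m\ge3$, so $s=0$ at all critical points. Take $\chi=0$. Theorem \ref{thm:compact} needs no condition on the diameter. The proof of Proposition \ref{prop:circles} therefore applies to all critical points of index at most $k$ with level in $[cT,CT]$, since their limits have positive energy. The Morse inequalities in this range of levels, with Lemma \ref{lem:window}, give $b_k\le2r$.

\emph{Case 2: $n\ge m(m+1)/2$.} Let $\chi$ be as in Section \ref{sec:broken}. Take $k$ large, then $\eta$ small, then $\eps$ small. By Lemmas \ref{lem:broken} and \ref{lem:slope}$(i)$, we have $\sigma_j(G_1)\ge\sigma_j(G_0)+bc/3$. Lemma \ref{lem:compare} and the choice of $b$ give
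\begin{equation}\label{eq:gain}
\sigma_j(F_1)-\sigma_j(F_0)\ge\frac{bc}3-C_1=\frac{bc}6\qquad\text{for every }j .
\end{equation}

On the other hand, consider a critical point of $F_t$ of index at most $k$ and level at most $CT$. If $W<1$, then $\partial_tF_t=0$ there. This is where the collapsing loops are found.

If $W\ge1$, then $\diam\gamma\ge T^{-1/2}$. By Proposition \ref{prop:circles}, the point lies on the circle of an iterate, and there $\partial_tF_t=bE/T\le bC$. So Lemma \ref{lem:slope}$(ii)$ gives
\[
\sum_{j=1}^{b_k}\big(\sigma_j(F_1)-\sigma_j(F_0)\big)\le2r\,bC .
\]
Comparing with \eqref{eq:gain}, we conclude that $b_k\le12\,Cr/c$. \qed

\appendix

\section{Horizontal replacement of paths}

We used the following quantitative form of Chow's theorem. Closely related constructions appear in \cite{LM15}. We give a proof because we need the parameter $s$ and the linear bound.

\begin{lemma}\label{lem:replace}
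There are $s_0,C'>0$ with the following property. To each $H^1$ path $\beta:[0,1]\to M$ and each $|s|\le s_0$, one can assign a $\cD_s$-horizontal path $\beta^s:[0,\ell]\to M$ with the same endpoints, with speed at most $C'$, and with
\[
1\le\ell\le C'(1+\operatorname{length}\beta).
\]
The number $\ell$ and the rescaled path depend continuously on $(\beta,s)$ in the $H^1$ topology. As a map into the continuous paths, the assignment is homotopic to $(\beta,s)\mapsto\beta$ with fixed endpoints.
\end{lemma}

\begin{proof}
Take finitely many global sections $V_i$ spanning $\cD$, and put $V_i^s=V_i+s\cY V_i$. A word $(i_1,\dots,i_N)$ and a vector $z\in\R^N$ define a path from $x$, which follows $z_1V^s_{i_1},\dots,z_NV^s_{i_N}$ for one unit of time each. Let $\Psi^s(x,z)$ be its endpoint.

By the usual proof of Chow's theorem \cite[Chapter 3]{ABB20}, for each $x$ there is a word for which $\Psi^0(x,\cdot)$ is a submersion at some $z$. This remains true for nearby $x$. We follow such a word by its reverse, so that the path retraces itself. Then we concatenate finitely many of these blocks, enough to cover $M$. This gives one word and one $z^*$ such that, for all $x$ and all small $s$, the map $\Psi^s(x,\cdot)$ is a submersion at $z^*$ and $\Psi^s(x,z^*)=x$.

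Apply the implicit function theorem in the orthogonal complement of the kernel. For $y$ within some distance $\delta$ of $x$, we get a horizontal path $\pi^s(x,y)$ from $x$ to $y$, of duration $N$, which depends smoothly on $(s,x,y)$.

The path $\pi^s(x,x)$ is a concatenation of retraced paths. Multiplying all its durations by $\nu\in[0,1]$ gives a loop $\pi^s_\nu(x)$, which is constant for $\nu=0$. By moving $y$ to $x$ and then letting $\nu\to0$, we deform $\pi^s(x,y)$ into the short Riemannian geodesic, continuously in all the data.

Write $\operatorname{length}\beta=(l+\nu)\delta$, with $l\in\Z$ and $\nu\in[0,1]$. For $0\le i\le l$, let $x_i$ be the point of $\beta$ at arclength $i\delta$, and let $x_{l+1}=\beta(1)$. Define $\beta^s$ as the concatenation
\[
\pi^s(x_0,x_1)*\dots*\pi^s(x_l,x_{l+1})*\pi^s_\nu(x_{l+1}).
\]
The formulas for $(l,1)$ and $(l+1,0)$ agree, so the assignment is continuous. The duration is $N(l+1+\nu)$, and the controls are bounded. The deformation above takes $\beta^s$ to the geodesic polygon with vertices $x_i$. For small $\delta$, this polygon is canonically homotopic to $\beta$.
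\end{proof}

\end{document}
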